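\documentclass[11pt, reqno]{amsart}

\usepackage{amsmath, amsthm, amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dto}{\stackrel{d}{\longrightarrow}}
\newcommand{\Cn}{\hat{C}_n}
\newcommand{\Cmon}{\hat{C}_{mon}}
\newcommand{\Cavg}{\hat{\tilde{C}}_{mon}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[The null law of the monotone correlation]{A short proof of the central limit theorem for the monotone correlation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Chatterjee's correlation, isotonic regression, convex minorant.}
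\subjclass[2020]{62H20, 60F05}

\begin{abstract}
Cao and Bickel averaged Chatterjee's correlation with a coefficient built from the isotonic regression of the ranks, and showed that the average is asymptotically normal under independence. We give a short proof of this theorem, and of the joint limit law behind it. The isotonic coefficient splits into two halves, each an integral of running maxima. This shows that it is essentially determined by the two ends of the sample. Its limit law then comes from a compound Poisson formula, and its asymptotic independence from Chatterjee's correlation comes from rotating the sample.
\end{abstract}

\maketitle

\section{Introduction}

Cao and Bickel \cite{CB2020} combined the rank correlation of Chatterjee \cite{CH2021} with isotonic regression. They obtained a coefficient whose population value is $0$ exactly under independence, and $1$ exactly when $Y$ is a nondecreasing function of $X$. To define its empirical version, take $n \geq 2$ i.i.d.\ copies of $(X,Y)$, without ties. List the pairs as $(X_{(i)}, Y_{(i)})$ in increasing order of the first coordinate, and write $r_i$ for the rank of $Y_{(i)}$. Chatterjee's correlation is
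\[ \Cn := 1 - \frac{3}{n^2-1} \sum_{i=1}^{n-1} |r_{i+1} - r_i|. \]
For a vector $z$ of any length, let $\Pi z$ be its isotonic regression, that is, its Euclidean projection onto the cone of nondecreasing vectors. The isotonic coefficient $\Cmon$ is the empirical variance of $\Pi r$ divided by that of $r$. Since $\Pi$ preserves the mean and commutes with increasing affine changes of scale,
\begin{equation}\label{eq:def}
n \Cmon = \|\Pi x\|^2, \qquad \text{where } x_i := \frac{r_i - (n+1)/2}{\sqrt{(n^2-1)/12}}.
\end{equation}
The coefficient of Cao and Bickel is $\Cavg := \frac12 (\Cn + \Cmon^{1/2})$.

The main limit theorem of \cite{CB2020} gives the null distribution of $\Cavg$. It is restated below as Theorem \ref{thm:main}. The original proof uses the Bohnenblust--Spitzer bijection, after a perturbation to remove ties, to turn both statistics into sums over the cycles of a random permutation. It then discards the short and the long cycles. It also draws on the Dvoretzky--Kiefer--Wolfowitz inequality, the central limit theorem for the number of cycles, a rate of chi-square approximation from Stein's method \cite{GPR2017}, and an expansion of $\Cn$ taken from a proof in \cite{A1995}. We need none of these. Our argument has three steps:
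\begin{enumerate}
\item To express $\|\Pi x\|^2$ through running maxima, which shows that only the first and last $n/\log n$ entries of $x$ matter.
\item To replace these entries by i.i.d.\ variables, for which a short exact calculation gives the limit law.
\item To note that $\Cn$ hardly changes when the sample is rotated, while the two ends move to fresh data. This forces asymptotic independence.
\end{enumerate}

Apart from textbook facts, we quote two results, both of which are also inputs to the original proof.
\begin{enumerate}[label=\Alph*)]
\item If $z \in \R^n$ has partial sums $S_0 = 0, S_1, \ldots, S_n$, then $(\Pi z)_i$ is the slope on $[i-1,i]$ of the greatest convex minorant of the points $(k, S_k)$ \cite[Theorem 1.2.1]{RWD1988}.
\item If $X$ and $Y$ are independent and $Y$ is continuous, then $\sqrt{n}\, \Cn \dto N(0, 2/5)$ \cite[Theorem 2.1]{CH2021}; see also \cite{A1995, CBL1993}.
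\end{enumerate}

\begin{remark}\label{rem:other}
\begin{enumerate}
\item Lemmas \ref{lem:increments} and \ref{lem:poisson} are classical in substance, and we prove them in full so that no work is left to a citation. The proof of the first follows Dyson's argument for the Hunt--Kac formula for the expected maximum \cite{K1954}. The expectation it computes is also found, by another route, in Soloff et al.\ \cite{SGP2019}. The second is a variant of Spitzer's identity \cite{S1956}, and follows from the Poisson description of the faces of the minorant by Abramson and Pitman \cite{AP2011}. Its proof uses Spitzer's cycle lemma, which also underlies the bijection in \cite{CB2020}.
\item The centering $\log n$ and the variance $3 \log n$ occur in Groeneboom and Pyke \cite{GP1983} for minorants of empirical distribution functions. Groeneboom \cite{G1983} treated Brownian motion by taking the slope as the parameter, as we do in \eqref{eq:integral}. Alsmeyer et al.\ \cite{AKMV2020} proved a close relative of Lemma \ref{lem:clt} for the length of the minorant of a random walk, using the Feller coupling.
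\item That the two statistics are driven by different parts of the data is already the reason for independence in \cite{CB2020}, where the parts are identified after applying the bijection. What we add is the localization in the original ordering (Lemma \ref{lem:ends}) and its combination with rotations. The averaging over rotations is the familiar variance bound from the mean ergodic theorem.
\end{enumerate}
\end{remark}

\section{Asymptotics under independence}

The following are Theorem 4.5 and Proposition 4.6 of \cite{CB2020}.

\begin{theorem}\label{thm:main}
If $X$ and $Y$ are independent with continuous distributions, then
\[ \sqrt{n} \bigg( \Cavg - \frac12 \sqrt{\frac{\log n}{n}} \bigg) \dto N(0, 23/80). \]
\end{theorem}

\begin{prop}\label{prop:joint}
Under the same hypotheses,
\[ \bigg( \sqrt{n}\, \Cn, \ \frac{n \Cmon - \log n}{\sqrt{\log n}} \bigg) \dto N\bigg( \begin{pmatrix} 0 \\ 0 \end{pmatrix}, \begin{pmatrix} 2/5 & 0 \\ 0 & 3 \end{pmatrix} \bigg). \]
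\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The quantity in the theorem equals
\[ \frac12 \sqrt{n}\, \Cn + \frac{1}{2 \big(1 + (n \Cmon / \log n)^{1/2}\big)} \cdot \frac{n \Cmon - \log n}{\sqrt{\log n}}. \]
By Proposition \ref{prop:joint}, $n\Cmon / \log n \to 1$ in probability. Hence the limit is centered normal with variance $\frac14 \cdot \frac25 + \frac1{16} \cdot 3 = \frac{23}{80}$.
\end{proof}

It remains to prove Proposition \ref{prop:joint}.

\subsection{Relation between isotonic regression and running maxima}

Write $u_- := \max(-u, 0)$. For $z \in \R^n$, define
\[ A(z) := \sum_{i=1}^n \big((\Pi z)_i\big)_-^2, \qquad z^* := (-z_n, \ldots, -z_1). \]
The map $z \mapsto z^*$ is an isometry preserving the cone, so $\Pi(z^*) = (\Pi z)^*$. Thus $A(z^*)$ collects the positive entries of $\Pi z$, and
\begin{equation}\label{eq:split}
\|\Pi z\|^2 = A(z) + A(z^*).
\end{equation}
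Both $\Pi$ and $u \mapsto u_-$ are $1$-Lipschitz, so $\sqrt{A}$ is $1$-Lipschitz as well.

Let $S_k$ be the partial sums of $z$, and let $w := \Pi z$. A line lies below the points $(k, S_k)$ if and only if it lies below their greatest convex minorant. By A), and because $w$ is nondecreasing, we get for every $a \geq 0$
\[ \min_{0 \leq k \leq n} (S_k + ak) = \min_{0 \leq k \leq n} \sum_{i=1}^k (w_i + a) = -\sum_{i=1}^n (w_i + a)_-. \]
Integrating with the help of $2\int_0^\infty (u+a)_- \, da = (u_-)^2$ gives
\begin{equation}\label{eq:integral}
A(z) = 2 \int_0^\infty \max_{0 \leq k \leq n} (-S_k - ak) \, da.
\end{equation}
In particular, appending entries to $z$ can only increase $A$. The next lemma says by how much.

\begin{lemma}\label{lem:increments}
Let $z_1, \ldots, z_n$ be exchangeable, with $\E S_k^2 \leq k$ for all $k$. Put $A_k := A(z_1, \ldots, z_k)$ and $A_0 := 0$. Then for $1 \leq k \leq n$,
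\[ A_k - A_{k-1} \geq 0 \qquad \text{and} \qquad \E (A_k - A_{k-1}) = \E (S_k / k)_-^2 \leq 1/k. \]
\end{lemma}

\begin{proof}
Fix $a \geq 0$ and $k$. Set $T_j := -S_j - aj$, $M_j := \max(T_0, \ldots, T_j)$, and $M' := \max_{1 \leq j \leq k} (T_j - T_1)$. If $T_k \leq 0$ then $M_k = M_{k-1}$, and if $T_k > 0$ then $M_k = T_1 + M'$. Therefore
\[ M_k - M_{k-1} = (T_1 + M' - M_{k-1}) \ind(T_k > 0). \]
Now $M'$ is the same function of $(z_2, \ldots, z_k)$ as $M_{k-1}$ is of $(z_1, \ldots, z_{k-1})$, while $T_k$ is symmetric in $z_1, \ldots, z_k$. By exchangeability these two terms cancel in expectation, and
\[ \E (M_k - M_{k-1}) = \E [T_1 \ind(T_k > 0)] = \frac1k \E [T_k \ind(T_k > 0)] = \E (S_k/k + a)_-. \]
Integrate over $a$ and apply \eqref{eq:integral}.
\end{proof}

\subsection{The case of i.i.d.\ entries}

In this subsection $\xi_1, \xi_2, \ldots$ are i.i.d.\ uniform on $[-\sqrt3, \sqrt3]$, so that they are symmetric with variance $1$. We write $S_k$ for their partial sums, $A_k := A(\xi_1, \ldots, \xi_k)$, and
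\[ \phi_k(t) := \E \exp\big(\ii t (S_k)_-^2 / k\big). \]

\begin{lemma}\label{lem:poisson}
Let $0 < q < 1$, and let $\nu$ be independent of the $\xi_i$, with $\p(\nu = n) = (1-q) q^n$ for $n \geq 0$. Then
\[ \E e^{\ii t A_\nu} = \exp\bigg( \sum_{k \geq 1} \frac{q^k}{k} \big(\phi_k(t) - 1\big) \bigg). \]
\end{lemma}

\begin{proof}
Cut $(\xi_1, \ldots, \xi_n)$ into consecutive blocks of given lengths $k_1, \ldots, k_p \geq 1$, and let $s_1, \ldots, s_p$ be the block sums. By A), these blocks are the maximal intervals on which the isotonic regression is constant if and only if
\begin{enumerate}[label=(\roman*)]
\item $s_1/k_1 < \cdots < s_p/k_p$, and
\item over each block, the walk stays on or above the chord joining its endpoints.
\end{enumerate}
In that case $A_n = \sum_j (s_j)_-^2 / k_j$.

Almost surely, exactly one of the $k_j$ cyclic rotations of the $j$th block satisfies (ii). It is the rotation starting at the point where the walk minus the chord is smallest, which is a.s.\ unique once the two endpoints are identified. Rotating the blocks separately changes neither the law of the $\xi_i$ nor the sums $s_j$. So (ii) has probability $1/(k_1 \cdots k_p)$ and is independent of $(s_1, \ldots, s_p)$. It follows that
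\[ \E e^{\ii t A_n} = \sum_{p} \ \sum_{k_1 + \cdots + k_p = n} \E \bigg[ \ind\Big(\frac{s_1}{k_1} < \cdots < \frac{s_p}{k_p}\Big) \prod_{j=1}^p \frac{e^{\ii t (s_j)_-^2 / k_j}}{k_j} \bigg]. \]
The $s_j$ are independent, with $s_j$ distributed as $S_{k_j}$, and the ratios $s_j/k_j$ are a.s.\ distinct. By relabeling the blocks, the inner sum is unchanged if the indicator prescribes any other ordering of the ratios. Averaging over the $p!$ orderings gives
\[ \E e^{\ii t A_n} = \sum_{p} \frac{1}{p!} \sum_{k_1 + \cdots + k_p = n} \ \prod_{j=1}^p \frac{\phi_{k_j}(t)}{k_j}. \]
This is the coefficient of $q^n$ in $\exp(\sum_k q^k \phi_k(t)/k)$, also when $n = 0$. Multiply by $(1-q)q^n$, sum over $n$, and use $1 - q = \exp(-\sum_k q^k/k)$.
\end{proof}

\begin{lemma}\label{lem:clt}
As $m \to \infty$, we have $(A_m - \frac12 \log m)/\sqrt{\log m} \dto N(0, 3/2)$.
\end{lemma}

\begin{proof}
Take $q = 1 - 1/m$ in Lemma \ref{lem:poisson}, so that $\sum_k q^k/k = \log m$. The variable $S_k$ is symmetric, with $\E S_k^2 = k$, $\E S_k^4 = 3k^2 + O(k)$ and $\E S_k^6 = O(k^3)$. Taylor's formula therefore gives, uniformly in $k$ and $t$,
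\[ \phi_k(t) - 1 = \frac{\ii t}{2} - \frac{3t^2}{4} + O\Big(\frac{t^2}{k} + |t|^3\Big). \]
Hence
\[ \E e^{\ii t (A_\nu - \frac12 \log m)} = \exp\Big( -\frac{3t^2}{4} \log m + O(t^2 + |t|^3 \log m) \Big). \]
Replacing $t$ by $t/\sqrt{\log m}$ proves the claim with $A_\nu$ in place of $A_m$. Finally, $\p(\nu < k) = 1 - q^k \leq k/m$ and $\E \nu = m - 1$, so by Lemma \ref{lem:increments},
\[ \E |A_\nu - A_m| \leq \sum_{k \leq m} \frac{\p(\nu < k)}{k} + \sum_{k > m} \frac{\p(\nu \geq k)}{k} \leq 1 + \frac{\E \nu}{m} \leq 2. \qedhere \]
\end{proof}

\subsection{The case of ranks}

Now let $X$ and $Y$ be independent and continuous, let $G$ be the cdf of $Y$, and put
\[ \xi_i := \sqrt{12}\, \big(G(Y_{(i)}) - 1/2\big), \qquad 1 \leq i \leq n. \]
These variables are i.i.d.\ uniform on $[-\sqrt3, \sqrt3]$, and a.s.\ their ranks are the $r_i$. Take $n \geq 8$ and $m := \lfloor n / \log n \rfloor$, so that $2m \leq n$.

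\begin{lemma}\label{lem:ends}
We have
\[ n \Cmon = A(\xi_1, \ldots, \xi_m) + A(-\xi_n, \ldots, -\xi_{n-m+1}) + O_P(\log \log n). \]
\end{lemma}

\begin{proof}
By \eqref{eq:def} and \eqref{eq:split}, $n\Cmon = A(x) + A(x^*)$. The vector $\xi^*$ has the same law as $\xi$, and its standardized ranks are $x^*$. So it is enough to compare $A(x)$ with $A_m := A(\xi_1, \ldots, \xi_m)$.

The $x_i$ are exchangeable with $\E x_i^2 = 1$ and $\sum_i x_i = 0$. Hence $\E x_1 x_2 = -1/(n-1)$, and $\E (x_1 + \cdots + x_k)^2 \leq k$. Lemma \ref{lem:increments} gives
\[ \E |A(x) - A(x_1, \ldots, x_m)| \leq \sum_{m < k \leq n} \frac1k \leq \log \frac{n}{m} = O(\log \log n). \]

Next, the $j$th of $n$ standard uniform order statistics has mean $j/(n+1)$. Thus $\E[\xi_i \mid r_i] = c\, x_i$ with $c := \sqrt{(n-1)/(n+1)}$, and
\[ \E (x_i - \xi_i)^2 = 2(1 - c) \leq 2(1 - c^2) \leq 4/n. \]
So $\delta^2 := \sum_{i \leq m} (x_i - \xi_i)^2$ has mean at most $4/\log n$. By Lemma \ref{lem:increments}, $\E A_m \leq 1 + \log n$. Since $\sqrt{A}$ is $1$-Lipschitz, we conclude that
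\[ |A(x_1, \ldots, x_m) - A_m| \leq \delta \big(2 \sqrt{A_m} + \delta\big) = O_P(1). \qedhere \]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:joint}]
Define
\begin{align*}
W &:= \sqrt{n} \bigg( \Cn - \frac{3 |r_1 - r_n|}{n^2 - 1} \bigg), \\
Z &:= \frac{A(\xi_1, \ldots, \xi_m) + A(-\xi_n, \ldots, -\xi_{n-m+1}) - \log n}{\sqrt{\log n}}.
\end{align*}
By Lemma \ref{lem:ends}, the pair in the proposition is $(W, Z) + o_P(1)$. By B), $W \dto N(0, 2/5)$. The two $A$ terms in $Z$ are i.i.d., and $\log m = \log n + O(\log \log n)$, so Lemma \ref{lem:clt} gives $Z \dto N(0, 3)$.

For the joint law, place $\xi_1, \ldots, \xi_n$ around a circle. Then $W$ is invariant under rotations, while $Z$ depends only on an arc of $2m$ consecutive entries. Let $K := \lfloor n/(2m) \rfloor$, which tends to infinity. For $1 \leq j \leq K$, let $Z_j$ be the value of $Z$ after rotating the sample by $2mj$ places. The $Z_j$ depend on disjoint arcs, so they are i.i.d. Rotation preserves the law of $\xi$, so each $(W, Z_j)$ has the law of $(W, Z)$. Hence for all real $u$ and $t$, by Cauchy--Schwarz,
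\[ \big| \E e^{\ii u W + \ii t Z} - \E e^{\ii u W} \, \E e^{\ii t Z} \big| = \bigg| \E \bigg[ e^{\ii u W} \frac1K \sum_{j=1}^K \big( e^{\ii t Z_j} - \E e^{\ii t Z_j} \big) \bigg] \bigg| \leq \frac{1}{\sqrt{K}}. \]
The joint characteristic function therefore converges to $e^{-u^2/5 - 3t^2/2}$.
\end{proof}

\begin{remark}
The last display uses nothing about $W$ except its invariance. So in Proposition \ref{prop:joint}, $\sqrt{n}\,\Cn$ may be replaced by any statistic that converges in distribution and is within $o_P(1)$ of a rotation invariant function of $(\xi_1, \ldots, \xi_n)$. Its limit is then independent of the $N(0,3)$ limit of the second coordinate.
\end{remark}

\end{document}
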